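# Cohomology of the moduli spaces of nodal plane curves and nodal cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berdnikov, Gorinov and Konovalov found the rational cohomology of the spaces of nodal plane cubics, plane quartics and cubic surfaces. We settle the next two cases, plane quintics and cubic threefolds. For quintics the answer is the same as for quartics. For cubic threefolds the moduli space has odd cohomology, and one of its groups is not pure. We then show that the answer for quartics remains valid for plane curves of large degree $d$ up to cohomological degree $9d+O(1)$, and no further: classes of odd weight, coming from cusp forms, appear there.

## Introduction

Let $\Pi_{d,n}$ be the space of complex forms of degree $d$ in $n+1$ variables. A form is *nodal* if its hypersurface has only ordinary double points. For smooth hypersurfaces, the cohomology of the space of equations was calculated for $(d,n)=(3,2),(4,2),(3,3)$ in [V] and for $(5,2)$ in [G]. The following is known about the space $U_{d,n}$ of nodal forms.

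1. (Explicit answers) The cases $(3,2),(4,2),(3,3)$ are Theorems 1–3 of [BGK]. For quartics, $H^*(U_{4,2})=\Lambda[\zeta_3,\zeta_5,\zeta_7]$ and the moduli space has cohomology $\mathbb Q[a]/a^4$. Quartics with nodes and cusps are treated in [DG].
2. (Divisibility) For $n\ge2$, $d\ge3$ and $(d,n)\ne(3,2)$, the ring $H^*(\mathrm{SL}_{n+1})$ is a tensor factor of $H^*(U_{d,n})$ [K].
3. (Stability) The h-principle of [A] describes $H^i(U_{d,2})$ for $i$ up to about $d$. The rational Chow ring of the stack of nodal plane curves is $\mathbb Q[a]/a^4$ for every $d\ge4$ [CKY].

So one would like to know the next cases, and whether the answer for quartics holds for all $d\ge4$.

Set $\mathrm{Nod}_{d,n}=U_{d,n}/\mathbb C^*$ and $\mathcal M_{d,n}=U_{d,n}/\mathrm{GL}_{n+1}$. In the cases below nodal forms are stable [K, Al], so these are geometric quotients. All cohomology is rational. In the mixed Hodge polynomial $P_{\rm mH}$, the monomial $t^iw^p$ stands for a graded piece $\mathbb Q(-p)$ of $H^i$. The class $a$ spans $\mathbb Q(-1)$ in degree 2, and $\zeta_{2p-1}$ spans $\mathbb Q(-p)$ in degree $2p-1$.

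**Theorem 1.** *For plane quintics there are ring isomorphisms*
$$H^*(U_{5,2})\cong\Lambda[\zeta_3,\zeta_5,\zeta_7],\quad H^*(\mathrm{Nod}_{5,2})\cong\Lambda[\zeta_5,\zeta_7]\otimes\mathbb Q[a]/a^2,\quad H^*(\mathcal M_{5,2})\cong\mathbb Q[a]/a^4.$$

**Theorem 2.** *For cubic threefolds,*
$$P_{\rm mH}(\mathcal M_{3,4})=1+t^2w+t^4w^2+t^6w^3+t^{11}w^6+t^{13}w^7+t^{15}(w^8+w^{10}),$$
$$H^*(\mathcal M_{3,4})\cong\big(\mathbb Q[a]\otimes\Lambda[\eta,\omega]\big)/(a^4,\ a^3\eta,\ a\omega,\ \eta\omega),\qquad \deg\eta=11,\quad \deg\omega=15.$$
*Moreover, with $\Theta=(1+t^5w^3)(1+t^7w^4)(1+t^9w^5)$,*
$$P_{\rm mH}(U_{3,4})=\Theta\,(1+t^3w^2)\big(1+t^7w^4+t^{11}w^6+t^{15}w^{10}+t^{16}w^9+t^{16}w^{11}\big),$$
$$P_{\rm mH}(\mathrm{Nod}_{3,4})=\Theta\,\big((1+t^2w)(1+t^7w^4+t^{11}w^6+t^{16}w^9)+t^{15}w^{10}(1+t^3w^2)\big).$$

**Theorem 3.** *There is a constant $C$ such that the following holds for all large $d$.*

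1. *In degrees $i<9d-C$, the cohomology of $U_{d,2}$ is $\Lambda[\zeta_3,\zeta_5,\zeta_7]$ and that of $\mathcal M_{d,2}$ is $\mathbb Q[a]/a^4$.*
2. *For each of these two spaces, some $H^i$ with $i\le 9d+C$ has a non-zero graded piece of odd weight.*

Thus the slope 9 is optimal, and the answer for quartics fails for every large $d$. We do not make $C$ or the lower bound on $d$ explicit, and the case $d=6$ remains undecided.

**Remark.** Every cohomology group calculated in [BGK] is pure and Tate. By Theorems 2 and 3, neither property holds in general.

We use a truncated form of Vassiliev's resolution [V, T], written with exterior powers in the spirit of [DH]. Unlike [BGK], we record only the non-nodal points and not the kernels of their Hessians. The conditions on a form are then non-linear, but there are far fewer columns. The idea that Cayley–Bacharach sets on plane cubics give the first deviation from the stable answer is due to I. Banerjee [B], who studied smooth hypersurfaces in the Grothendieck ring.

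Section 1 sets up the spectral sequence. Sections 2, 3 and 4 prove Theorems 1, 2 and 3 respectively.

## 1. Resolutions and other preliminaries

Write $V=\Pi_{d,n}$, $N=\dim V$, $U=U_{d,n}$ and $\mathcal M=\mathcal M_{d,n}$. Let $Z(f)\subset\mathbb P^n$ be the closed set of singular points of $f$ that are not nodes. It contains all non-isolated singular points. Let $B(X,k)$ be the space of $k$-element subsets of $X$, and put
$$W_K=\{f\in V\mid K\subset Z(f)\},\qquad Z_k=\{(f,K)\mid K\in B(Z(f),k)\}.$$
We denote by $\mathcal C\cong\mathbb C^2/\pm1$ the cone of degenerate binary quadratic forms. It has the compactly supported cohomology of $\mathbb C^2$.

### 1.1. The spectral sequence

For a variety $Y$ over $B(\mathbb P^n,k)$, let $H^*_\pm(Y)$ be its compactly supported cohomology with coefficients in the sign local system. The diagonals of $X^k$ do not contribute to the sign part of $H_c^*(X^k)$. Hence $H^*_\pm(B(X,k))=\Lambda^kH^*_c(X)$, with exterior powers taken in the graded sense. In particular,
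$$H^*_\pm(B(\mathbb P^1,k))=0\quad(k\ge3),\qquad H^*_\pm(B(\mathbb C,k))=0\quad(k\ge2).\tag{1}$$

**Proposition 1.** *Let $V'\subset V$ be Zariski open and contain $U$, and let $r\ge1$. There is a spectral sequence of mixed Hodge structures converging to $H_c^{k+j}(U)$, with columns*
$$E_1^{k,j}=H^j_\pm(Z_k|_{V'})\quad(0\le k\le r),\qquad E_1^{r+1,j}=H^j_c(V'\setminus U,R).$$
*The complex $R$ has stalk cohomology $\Lambda^r\tilde H^*(Z(f))$ at $f$. The weights of $E_1^{k,j}$ are at most $j$.*

**Proof.** We work with mixed Hodge modules; see [MSS] for the symmetric group actions. Let $F=R\pi_*\mathbb Q$ for the proper map $\pi:Z_1|_{V'}\to V'$, and let $\tilde F$ be the cone of $\mathbb Q\to F$. The complex $(\Lambda^r\tilde F)[-r]$ is the $r$-th symmetric power of $[\mathbb Q\to F]$. So it is filtered with quotients $(\Lambda^kF)[-k]$, $0\le k\le r$, and $H^*_c(V',\Lambda^kF)=H^*_\pm(Z_k|_{V'})$.

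This complex restricts to $\mathbb Q$ on $U$. Call its restriction to $V'\setminus U$ $R[-r]$. The triangle of the open subset $U$ gives the last column. The bound on weights holds on stalks and is preserved by $H_c^*$. ∎

A class of weight $p$ in $E_1^{k,j}$ has *dual degree* $2N-k-j$ and *dual weight* $2N-p$. If it survives, these are the degree and weight of the Poincaré dual class in $H^*(U)$. We record columns by the corresponding monomials in $t,w$.

### 1.2. Three lemmas

**Lemma 1.** *Let $\rho:E\to X$ be a bundle of affine spaces. Let $Y\subset E$ be the preimage of a codimension $m$ subvariety under a morphism to a smooth variety. Suppose every fibre of $Y\to X$ has codimension $m$ and one-dimensional $H_c^*$. Then the Gysin map $R\rho_!\mathbb Q_Y\to R\rho_!\mathbb Q_E[2m](m)$, given by the pulled back cycle class, is an isomorphism.*

**Proof.** This can be checked on fibres, where the class is a positive multiple of the fundamental class. ∎

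**Lemma 2.** *Let $n=2$. If an irreducible curve $\Gamma$ of degree $m$ contains more than $dm/2$ points of $Z(f)$, then $\Gamma^2$ divides $f$.*

Here and below, a curve and its equation are denoted by the same letter.

**Proof.** By Bézout's theorem, $f=\Gamma g$. At a point of $Z(f)$ which is smooth on $\Gamma$, the restriction $g|_\Gamma$ vanishes at least twice. As $\Gamma$ has at most $m^2/2$ singular points, $g|_\Gamma$ has more than $(d-m)m$ zeros. ∎

We identify $H^*(\mathcal M)$ with $H^*_{\mathrm{GL}_{n+1}}(U)$. Let $a$ be the first Chern class of the representation $\Pi_{1,n}$, and put $A=H^*_{\mathrm{SL}_{n+1}}(U)$. By [K, Theorem 2], there is an isomorphism of rings and of mixed Hodge structures
$$H^*(U)\cong\Lambda[\zeta_3,\dots,\zeta_{2n+1}]\otimes A.\tag{2}$$

**Lemma 3.** *(a) Decompose $\mathrm{Gr}^WH^*(\mathcal M)$ into cyclic $\mathbb Q[a]$-modules. A summand of length $l$ whose generator has monomial $\mu$ contributes $\mu(1+t^{2l-1}w^l)$ to $A$.*

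*(b) Suppose $H^{2j}(\mathcal M)=\mathbb Qa^j$ for $j\le n+1$. Then an associated graded ring of $H^*(\mathrm{Nod}_{d,n})$ is the tensor product of $\Lambda[\zeta_5,\dots,\zeta_{2n+1}]$ and the cohomology of $H^*(\mathcal M)\otimes\Lambda[\zeta_3]$ with differential $\zeta_3\mapsto a^2$.*

**Proof.** Part (a) is the Gysin sequence. For (b), use the spectral sequence of the quotient by $\mathrm{PGL}_{n+1}$. Since $H^3(\mathrm{Nod}_{d,n})=0$ [BGK, §3.2], the class $\zeta_3$ transgresses to a non-zero multiple of $a^2$. The other generators transgress to multiples of higher powers of $a$, which have already been killed. So $E_5=E_\infty$. ∎

## 2. Nodal quintics in $\mathbb P^2$

### 2.1. The space of equations

Here $N=21$. We apply Proposition 1 with $V'=V$ and $r=5$.

**Proposition 2.** *Columns 0–3 add up to $(1+t^3w^2)(1+t^5w^3)(1+t^7w^4)$. The other columns are zero.*

**Proof.** If $f$ is not reduced, then $Z(f)$ is a line together with at most one point, a conic, or $\mathbb P^2$. In each case $H^*(Z(f))$ is even and has dimension at most 3.

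**Columns 0–3.** Quintics have independent 2-jets at the three coordinate points. So $W_K\cong\mathbb C^{21-6k}\times\mathcal C^k$ unless $K$ is a collinear triple. For a collinear triple, $W_K$ depends only on the line, by Lemma 2. By (1), such triples contribute neither to $H_\pm^*(Z_3)$ nor to $H^*_\pm(B(\mathbb P^2,3))$. Hence column $k$ is $\Lambda^kH^*(\mathbb P^2)\otimes H_c^*(\mathbb C^{N-4k})$, which gives the stated product.

**Column 4.** Configurations with three or four collinear points contribute zero, again by Lemma 2 and (1). The others form one $\mathrm{PGL}_3$-orbit. So it suffices to show that a transposition acts trivially on $H^*_c(W_K)$ for one such $K$.

Represent $K$ by vectors with $p_1+\dots+p_4=0$, and let $P$ be the two-dimensional space of conics through $K$. Since $K$ is a complete intersection, the quintics singular at $K$ form the space $\Pi_{1,2}\otimes\mathrm{Sym}^2P$. A quintic is thus a linear map $\varphi:\mathbb C^3\to\mathrm{Sym}^2P$. A basis of $P$ gives local coordinates at $p_i$, in which the quadratic part of the quintic is $q_i=\varphi(p_i)$. Therefore
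$$W_K=\{(q_1,\dots,q_4)\in\mathcal C^4\mid q_1+\dots+q_4=0\}.$$
The transposition $(12)$ acts by exchanging $q_1$ and $q_2$, composed with an element of the connected group $\mathrm{GL}(P)$. We may ignore the latter.

Fix $q_3,q_4$ and put $s=q_3+q_4$, $v=q_1-q_2$. In terms of the discriminant form, the fibre is
$$\{v\mid\langle v,s\rangle=0,\ \langle v,v\rangle=-\langle s,s\rangle\},$$
and the exchange is $v\mapsto-v$. This map lies in a connected group acting on the fibre: the scalars if $\langle s,s\rangle=0$, and $\mathrm{SO}(s^\perp)$ otherwise. So the anti-invariant cohomology of every fibre vanishes, and hence so does that of $W_K$.

**Column 5.** Over a non-reduced $f$ the fibre has $H^*_\pm=\Lambda^5H^*(Z(f))=0$. So we may assume $f$ reduced. Then no three points of $K$ are collinear, and $K$ lies on a unique smooth conic. We show that for every such $K$ the reduced elements of $W_K$ form a single $\mathbb C^*$-orbit. By (1), the column is then zero. (Quintics with five cusps go back to del Pezzo.)

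Choose coordinates so that the conic is $y=x^2$ and $K$ is given by the roots of $p=x^5+p_2x^3+p_3x^2+p_4x+p_5$. Write $f(x,x^2+Y)=f_0+f_1Y+f_2Y^2+\cdots$. Then $f\in W_K$ if and only if
$$f_0=\tau p^2,\qquad f_1=pg,\qquad g^2\equiv4\tau f_2 \pmod p$$
for a constant $\tau$ and a polynomial $g$. If $\tau=0$, then $\deg f_1\le6$ and $p^2\mid f_1$, so the conic is a double component. Conversely, by the list above, a non-reduced element of $W_K$ has $\tau=0$.

Let $\tau=1$, and give $x,y$ the weights $1,2$. The terms of $f$ of weight at least 7 are
$$y^5+\lambda y^4+(2p_2-\lambda)x^2y^3+\mu xy^3+(2p_3-\mu)x^3y^2 .$$
Adding multiples of the conic changes $f_1$ by an arbitrary polynomial of degree at most 6. So each $(\lambda,\mu)$ occurs with exactly one $f_1$ divisible by $p$, and
$$g=5x^3+(\lambda+p_2)x+\mu-p_3,\qquad f_2=10x^6+(3\lambda+6p_2)x^4+(2\mu+2p_3)x^3+\cdots.$$
The remaining freedom is to add multiples of the square of the conic. This changes exactly the three omitted coefficients of $f_2$, arbitrarily. Now
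$$g^2-4f_2+15xp=(p_2-2\lambda)x^4+(2\mu-3p_3)x^3+(\text{terms of degree}\le2),$$
so the congruence has exactly one solution.

**Column 6.** It suffices to show that $|Z(f)|\le5$ for reduced $f$. The Plücker–Teissier formula reads $\sum(\mu_x+m_x-1)=20-d^\vee$. Here $\mu_x$ and $m_x$ are the Milnor numbers and multiplicities, and $d^\vee$ is the sum of the classes of the non-linear components. A non-nodal point contributes at least 3. Six such points would give $d^\vee\le2$, so all components would be lines or conics. There would then be no cusps, and each of the six points would contribute at least 4, which is impossible. ∎

### 2.2. The moduli space and the space of curves

**Proof of Theorem 1.** The eight classes in Proposition 2 have different weights, so all survive. By (2), $A$ has polynomial $1+t^7w^4$, and $H^*(U)$ is the stated exterior algebra. By Lemma 3(a), $H^*(\mathcal M)$ is a single cyclic module of length 4. Lemma 3(b) gives $H^*(\mathrm{Nod}_{5,2})$. ∎

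## 3. Nodal cubics in $\mathbb P^4$

Here $N=35$ and $\dim\mathcal M=10$. The weights of $H^*(\mathcal M)$ are at most 20, so we only keep track of dual weights at most 20. We use Proposition 1 with $V'=V$ and $r=4$.

Recall that the singular locus of a cubic is cut out by quadrics, and that the line through two singular points lies on the cubic.

### 3.1. The space of equations

**Proposition 3.** *In dual weights at most 20 the columns are as follows.*

| $k$ | column $k$ |
|---|---|
| 0 | $1$ |
| 1 | $t^3w^2+t^5w^3+2t^7w^4+t^9w^5+t^{11}w^6+t^{16}w^9$ |
| 2 | $t^8w^5+2t^{10}w^6+3t^{12}w^7+3t^{14}w^8+3t^{16}w^9+t^{18}w^{10}$ |
| 3 | $2t^{15}w^9+2t^{17}w^{10}$ |
| 4 | $0$ |
| 5 | $t^{15}w^{10}$ |

We first prove a lemma.

**Lemma 4.** *If $L$ is a line or a plane, then $H^*(Z(f)\cap L)$ is even and has dimension at most 3.*

**Proof.** The set $\mathrm{Sing}(f)\cap L$ is an intersection of quadrics, and its positive-dimensional components lie in $Z(f)$. So the only case to consider is when it consists of four general points of a plane. Then $f|_L=0$, and $f\equiv y_1Q_1+y_2Q_2$ modulo $(y_1,y_2)^2$, where $L=\{y_1=y_2=0\}$. The conics $Q_1,Q_2$ meet transversally at the four points, so these points are nodes. ∎

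**Proof of Proposition 3.** Let $h$ be the hyperplane class. At a singular point, the Hessian determinant takes values in $\mathcal O(2)$. Linearly independent points of $K$ are always taken to be coordinate points $e_1,\dots,e_k$. The remaining coordinates are called $y$.

**Column 1.** Let $E\to\mathbb P^4$ be the rank 30 bundle of cubics singular at a point. The fibre of $E\setminus Z_1$ is homotopy equivalent to $\mathrm{GL}_4/\mathrm O_4$. Its cohomology is $\Lambda[\xi_1,\xi_5]$, where $\xi_1,\xi_5$ span $\mathbb Q(-1),\mathbb Q(-3)$. The class $\xi_1$ transgresses to $\pm2h$. So $H^*(E\setminus Z_1)$ has the basis $1,\xi_5,\xi_1h^4,\xi_1\xi_5h^4$. Hence $H^*(E,E\setminus Z_1)$, which is dual to $H^*_c(Z_1)$, has polynomial
$$t^2w+t^4w^2+2t^6w^3+t^8w^4+t^{10}w^5+t^{15}w^8.$$
Multiplying by $tw$ gives the column.

**Column 2.** Let $E\to B(\mathbb P^4,2)$ be the rank 25 bundle of cubics singular at two points. They have the form
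$$x_1x_2\ell(y)+x_1Q_1(y)+x_2Q_2(y)+C(y).$$
The subset $Z_2$ is cut out by the two Hessian determinants. It contains the rank 22 subbundle $E'=\{\ell=0\}$. For $\ell\ne0$ the condition is that both $Q_i|_{\ker\ell}$ lie in $\mathcal C$.

The Gysin map takes the long exact sequence of $(Z_2,E')$ to that of $(E,E')$. It is an isomorphism on the open parts, by Lemma 1. On $E'$ it is multiplication by $4h_1h_2$. We get an exact sequence
$$H^j_\pm(Z_2)\to H^{j+4}_\pm(E)(2)\oplus H^j_\pm(E')\to H_\pm^{j+4}(E')(2)\to H^{j+1}_\pm(Z_2).$$
The cokernel of $h_1h_2$ on $\Lambda^2H^*(\mathbb P^4)$ is spanned by the classes $1\wedge h^i$, $i\le4$. These correspond to $w^{15-i}$, which is outside our range. So within the range the middle map is onto, and the column is pure. The dimensions of its pieces are the coefficients of
$$(w^5+w^6-w^8)(1+w+2w^2+2w^3+2w^4+w^5+w^6),$$
as in the table.

**Column 3.** For a collinear triple, $W_K$ consists of the cubics singular along the line, so by (1) these triples may be ignored. For the other triples, write
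$$f=zx_1x_2x_3+\sum x_ix_j\ell_{ij}(y)+\sum x_iQ_i(y)+C(y).$$
If $z\ne0$, then $e_1\in Z(f)$ means $Q_1-\ell_{12}\ell_{13}/z\in\mathcal C$. If $z=0$, it means that $\ell_{12},\ell_{13}$ are linearly dependent. So $W_K=O\sqcup Y$, where
$$O\cong\mathbb C^*\times\mathbb C^{10}\times\mathcal C^3,\qquad Y=\{z=0,\ \mathrm{rk}(\ell_{ij})\le1\}.$$
The set $Y$ is the product of $\mathbb C^{13}$ and the cone over $\mathbb P^1\times\mathbb P^2$. Thus $H_c^*(O)$ is $\mathbb Q(-17),\mathbb Q(-16)$ in degrees $34,33$, and $H_c^*(Y)$ is $\mathbb Q(-17),\mathbb Q(-16),\mathbb Q(-14)$ in degrees $34,32,29$.

We claim that the connecting map $H_c^{32}(Y)\to H_c^{33}(O)$ is non-zero. Dually, the claim is that the divisor of $z$ on $\bar O$ is non-zero in the Borel–Moore homology of $Y$. Suppose it is zero. Then its equivariant class for the diagonal torus is $\chi[Y]$ for some $\chi$ of degree 2.

Push this relation into the 20-dimensional space of cubics singular at $K$. The equivariant cohomology of this space is $\mathbb Q[\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2]$, where $\alpha_i,\beta_j$ are the weights of $x_i,y_j$. Put $\alpha=\sum\alpha_i$. Then $[Y]=\alpha\Delta$, where $\Delta$ is the class of the rank condition. The relation $\alpha[\bar O]=\chi[Y]$ shows that $\Delta$ divides $[\bar O]$.

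The three Hessian determinants cut out $W_K$ in codimension 3. So the product of their weights is a linear combination of $[\bar O]$ and $[Y]$, and is divisible by $\Delta$. At $\alpha_i=0$ this product is $8(\beta_1+\beta_2)^3$, whereas $\Delta=\beta_1^2+\beta_1\beta_2+\beta_2^2$ by the Porteous formula. This contradiction proves the claim.

So only the fundamental classes of $\bar O$ and $Y$ matter in our range. They are monodromy invariant. Tensoring them with the two top classes of $\Lambda^3H^*(\mathbb P^4)$, of degrees 18 and 16, gives the column.

**Column 4.** Collinear, and then coplanar, configurations contribute zero: fix $f$ and the span of $K$, and apply Lemma 4. If $K$ spans a hyperplane $H$, write
$$f=S+y\sum\ell_{ij}x_ix_j+y^2\sum b_ix_i+cy^3,\qquad S=\sum z_i\,x_1x_2x_3x_4/x_i.$$
Stratify by the number $\nu$ of non-zero $z_i$. After rescaling and permuting coordinates, the Hessians give the following conditions for $f\in W_K$.

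| $\nu$ | $S$ | conditions |
|---|---|---|
| 4 | the Cayley cubic | the $b_i$ are determined by the $\ell_{ij}$ |
| 3 | $x_1(x_2x_3+x_2x_4+x_3x_4)$ | $\ell_{23}=\ell_{24}=\ell_{34}$, and $b_1$ is determined |
| 2 | $x_1x_2(x_3+x_4)$ | $\ell_{13}=\ell_{14}$, $\ell_{23}=\ell_{24}$, $\ell_{34}=0$ |
| 1 | $x_1x_2x_3$ | $\ell_{14}=\ell_{24}=\ell_{34}=0$ |
| 0 | $0$ | none |

Each stratum is thus fibred in affine spaces over the space of triples $(H,S,K)$.

- For $\nu=4$ and fixed $H$, the base is a finite quotient of $\mathrm{GL}_4$. The local system is non-trivial and becomes trivial on $\mathrm{GL}_4$, so it has no cohomology.
- For $\nu=3$ and fixed $(H,S)$, the configuration ranges over $B(\mathbb P^1,3)$. For $\nu=2$ it ranges over three copies of $B(\mathbb C,2)\times\mathbb C^2$. Both strata give zero by (1).
- For $\nu=1$ the stratum is smooth and connected of dimension 25, and the local system is non-trivial. So $H^j_\pm=0$ for $j\ge50$.
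- For $\nu=0$ and fixed $H$ we get $\Lambda^4H^*(\mathbb P^3)\otimes H_c^*(\mathbb C^{11})$. So $H_\pm^j=0$ for $j>42$.

All weights are less than 50, so all dual weights exceed 20.

**Column 5.** We show that the complement of one orbit contributes only to degrees less than 50. The stalk $\Lambda^4\tilde H^*(Z(f))$ is zero whenever $H^*(Z(f))$ is even of dimension at most 4. By Lemma 4, this covers the case when $Z(f)$ lies in a plane.

*Suppose $f$ is reducible.* Then $Z(f)$ is a quadric surface (possibly degenerate), a quadric cone with a line through its vertex, or a hyperplane, and the stalk is zero. The only exceptions are $f=0$ and the 13-dimensional orbit of $x_1x_2x_3$. Their stalks lie in degrees 20 and 14, so they contribute to degrees at most 40.

*Suppose $f$ is irreducible and $Z(f)$ spans a hyperplane.* Then $Z(f)\subset\mathrm{Sing}(S)$ with $S\ne0$ as in the table. For $\nu\ge3$, the set $\mathrm{Sing}(S)$ lies in the union of a plane and a point, and Lemma 4 applies. Otherwise $f=x_1x_2x_3+yg$ in suitable coordinates, and $\mathrm{Sing}(S)$ consists of three concurrent lines. A point of one of these lines, other than the vertex, lies in $Z(f)$ exactly when the quadric $g$ restricted to the line vanishes twice there. So $Z(f)$ is a union of at most four cells, each a point or $\mathbb C$. In all cases the stalk is zero.

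*Suppose $f$ is irreducible and $Z(f)$ spans $\mathbb P^4$.* Write
$$f=x_1\cdots x_5\sum_{i<j}\frac{b_{ij}}{x_ix_j},$$
where $b$ is a symmetric matrix with zero diagonal. The five Hessian determinants are the principal $4\times4$ minors of $b$, so these minors vanish.

First let $\det b\ne0$. No off-diagonal $b_{ij}$ vanishes, since otherwise the minors would make rows $i$ and $j$ dependent. Rescale so that $b_{i5}=1$ for $i\le4$, and write $b_{i4}=r_i^2$ for $i\le3$. Three of the minors give $b_{ij}=(r_i\pm r_j)^2$ for $i<j\le3$. By changing the signs of the $r_i$ we can make the three signs equal. Three minus signs give $\mathrm{rk}\,b\le3$. With three plus signs, $\det b=\pm32(r_1r_2r_3)^2$, and the other two minors are
$$-16r_1r_2r_3(r_1+r_2+r_3),\qquad-16(r_1r_2r_3)^2(r_1r_2+r_1r_3+r_2r_3).$$
So $(r_1:r_2:r_3)=(1:\varepsilon:\varepsilon^2)$ for a primitive cube root of unity $\varepsilon$. This gives two torus orbits, which are exchanged by a transposition. They lie in one $\mathrm{GL}_5$-orbit $\mathcal O$.

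Such a cubic has no further singular points. Indeed, in the torus the inversion $x_i\mapsto1/x_i$ takes it to a smooth quadric, and its sections by the coordinate hyperplanes are Cayley cubics. So its stabiliser is finite and permutes the five points evenly. (This cubic and its $A_5$-symmetry are known; see [CMTZ].) Hence $R|_{\mathcal O}=\mathbb Q$, and $H_c^{50}(\mathcal O)=\mathbb Q(-25)$ gives $t^{15}w^{10}$.

Now let $\det b=0$. Then $\mathrm{rk}\,b\le3$, so $b$ is the Gram matrix of five isotropic vectors in $\mathbb C^3$. Such matrices form an irreducible family of dimension 7. The equations of the secant varieties of rational normal quartics through $e_1,\dots,e_5$ form a subfamily of dimension 7. So $f$ lies in the closure of the 22-dimensional orbit of secant cubics. On that orbit $Z(f)\cong\mathbb P^1$ and the stalk is zero. What remains has dimension at most 21.

Here $\dim Z(f)\le1$. Indeed, a singular surface of an irreducible cubic is a plane, and its join with another singular point would be a hyperplane in the cubic. So the stalk lies in degrees at most 7, unless $Z(f)$ contains four curves, in which case degree 8 may occur.

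In the latter case the four curves are lines, because a general hyperplane section has at most four singular points. No two are skew, since their join would be a hyperplane, and no three are coplanar. So they are concurrent. They span $\mathbb P^4$, since no non-zero plane cubic is singular at four general points. Hence $f$ is a cone over a cubic surface with four independent singular points, and such $f$ form a family of dimension 20. Both $2\cdot21+7$ and $2\cdot20+8$ are less than 50. ∎

### 3.2. The moduli space and the space of threefolds

**Lemma 5.** *We have $a^4=0$ in $H^*(\mathcal M_{3,4})$.*

**Proof.** Let $u_i$ be the Chern roots and $c_j$ the Chern classes of $\Pi_{1,4}$, so that $c_1=a$. The equivariant cohomology of $U\times\mathbb P^4$ is $H^*(\mathcal M)[h]/\prod(h-u_i)$. The locus of singular points has class $e=\prod(2h+u_i)$. On this locus the Hessian identifies $T\mathbb P^4$ with $\Omega^1(3)$, so the classes
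$$p_j=\sum(u_i+h/2)^j-(3h/2)^j$$
vanish there for odd $j$. Thus $ep_1=ep_3=0$, where $p_1=h+a$. The first relation says that
$$(h+a)\prod(h+u_i/2)=(h+5a/2)\prod(h-u_i)$$
as polynomials in $h$. The coefficients of $h^4$ and $h^3$ give $c_2=4a^2$ and $c_3=8a^3$. Substituting $h=-a$ in $p_3$, we get $0=ep_3=27a^3e$. The integral of $e$ over $\mathbb P^4$ is $48a$. ∎

**Proof of Theorem 2.** A non-zero differential in the range of Proposition 3 would cancel part of
$$t^8w^5+2t^{10}w^6+2t^{15}w^9+2t^{17}w^{10}.$$
Both classes $t^7w^4$ survive. So by (2), $H^*(U)$ contains an exterior algebra on generators of degrees $3,5,7,7,9$. This algebra already contains all the displayed terms, so there are no differentials in the range. Dividing by $H^*(\mathrm{SL}_5)$, we find that in weights at most 20 the algebra $A$ has polynomial
$$1+t^7w^4+t^{11}w^6+t^{16}w^9+t^{15}w^{10}.$$

Call $2p-i$ the *level* of $t^iw^p$. These five terms have levels $0,1,1,2,5$. In Lemma 3(a), each summand contributes its generator and a partner whose level is greater by one. Every generator is among the five terms, and every length is at most 4 by Lemma 5.

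So the partner of $1$ is $t^7w^4$, and this summand has length 4. Next, $t^{11}w^6$ must be a generator. Its partner has weight at most 20, so it is $t^{16}w^9$, and the length is 3. Finally, $t^{15}w^{10}$ is a generator, and its summand has length 1 because weights are at most 20.

This gives $P_{\rm mH}(\mathcal M)$ and the action of $a$. The other products vanish for degree reasons. The last two formulas follow from (2) and Lemma 3. ∎

## 4. Nodal curves of large degree in $\mathbb P^2$

In this section $d$ is large and all configurations have at most $3d$ points. The symbol $O(1)$ denotes a quantity bounded independently of $d$.

Call $K$ *admissible* if every irreducible curve of degree $m$ contains at most $dm/2$ of its points. This is an open condition. By Lemma 2, for $K\subset Z(f)$ it need only be tested on the components of $Z(f)$.

### 4.1. The spaces $W_K$

Non-nodal singular 2-jets have codimension 4 in the bundle of 2-jets. So each point of $K$ defines a Gysin map of degree 8, and these maps exist in families.

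**Lemma 6.** *There is a constant $c\ge6$ with the following property. Let $\Gamma$ be a curve of degree at most 6, possibly empty, and put $K'=K\setminus\Gamma$, $k'=|K'|$. Suppose every irreducible curve of degree $m\le144$ contains fewer than $(d/2-c)m$ points of $K'$. Then the Gysin map $H^j_c(W_K)\to H_c^{j+8k'}(W_{K\cap\Gamma})(4k')$ is an isomorphism.*

**Proof.** Put $e=\lfloor d/4\rfloor$. A minimal set imposing dependent conditions in degree $e$ has at least $e+2$ points and has the Cayley–Bacharach property. By [LP, Lemma 2.5], a Cayley–Bacharach set for $\mathcal O(e)$ with fewer than $s(e-s+3)$ points lies on a curve of degree less than $s$. Take $s=13$ and remove such subsets from $K'$ in turn. After at most 12 steps we get a reduced curve $\Delta$ of degree at most 144 such that $K'\setminus\Delta$ imposes independent conditions in degree $e$. The 2-jets at $K'\setminus\Delta$ are then independent in degree $3e+2$.

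Let $K_1$ consist of the points of $K'$ which are smooth points of $\Delta$, and put $K_2=K'\setminus K_1$. We claim:

$(*)$ Forms of degree at least $d-162$ have arbitrary 1-jets at $K_1$ and, simultaneously, arbitrary 2-jets at $K_2$.

To see this, apply the residual exact sequence with respect to $\Delta$ three times. Each time, the sheaf on $\Delta$ contains with finite colength the direct image of a line bundle on the normalisation. This bundle has degree at least $2c-O(1)$ on every component, with $O(1)$ independent of $c$. So its $H^1$ vanishes if $c$ is large. The last residual scheme consists of the 2-jets at $K'\setminus\Delta$. This proves $(*)$.

The set $W_{K\setminus K_1}$ is a union of cosets of the space of multiples of $\Gamma^3$ with zero 2-jets at $K_2$. By $(*)$, the forms in one coset that are singular at $K_1$ form an affine subspace of codimension $3|K_1|$. At each point of $K_1$ choose coordinates in which $\Delta$ is $y=0$, and write the quadratic part as $\alpha x^2+\beta xy+\gamma y^2$. Adding multiples of $\Gamma^3\Delta$ within this subspace fixes all the $\alpha$. By $(*)$, it changes the pairs $(\beta,\gamma)$ arbitrarily.

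For every value of $\alpha$, including zero, the set $\{\beta^2=4\alpha\gamma\}$ is a copy of $\mathbb C$. So Lemma 1 shows that the Gysin map from $W_K$ to $W_{K\setminus K_1}$ is an isomorphism. The same holds from $W_{K\setminus K_1}$ to $W_{K\cap\Gamma}$, since multiples of $\Gamma^3$ have arbitrary 2-jets at $K_2$. ∎

If $K$ is admissible, only $O(1)$ curves violate the hypothesis of Lemma 6 for $\Gamma=\varnothing$, each by $O(1)$ points. Deleting these points, we get
$$\dim W_K\le N-4|K|+O(1).\tag{3}$$
Isolated points of $Z(f)$ form admissible sets. So for $s\le3d$,
$$\mathrm{codim}\{f\mid Z(f)\text{ has at least }s\text{ isolated points}\}\ge2s-O(1).\tag{4}$$

**Lemma 7.** *Let $\Gamma$ be a reduced curve of degree at most 3. Let $K\subset\Gamma$ vary in a smooth family, with $dm/2+O(1)$ points on each component of degree $m$. Suppose that $K\cap\mathrm{Sing}\,\Gamma$ is fixed, and so is the class of $K^\circ=K\setminus\mathrm{Sing}\,\Gamma$ in $\mathrm{Pic}\,\Gamma$. Stratify $W_K$ by the union $\Gamma'$ of the components of $\Gamma$ that divide $f$. Then the groups $H_c^*$ of each stratum form constant sheaves over the family.*

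**Proof.** Write $f=\Gamma'g$. Let $\hat\Gamma$ be the union of $\Gamma$ and the second infinitesimal neighbourhoods of its singular points. Then $\mathrm{Pic}\,\hat\Gamma=\mathrm{Pic}\,\Gamma$.

The restriction $\sigma=g|_{\hat\Gamma}$ is a section of $L=\mathcal O(\deg g)(-2K^\circ)$. It is non-zero on each component outside $\Gamma'$, and $\Gamma'\sigma$ has a non-nodal singular 2-jet at each point of $K\cap\mathrm{Sing}\,\Gamma$. These conditions are invariant under multiplication by units. So such sections form a bundle over the family with the connected structure group $\mathrm{Aut}\,L$.

Fix $\sigma$. The conditions left on $g$ are $g_y=0$ and $\beta^2=4\alpha\gamma$ at the points of $K^\circ\setminus\Gamma'$, in coordinates where $\Gamma$ is $y=0$. The numbers $\alpha$ are determined by $\sigma$. Only $O(1)$ of them vanish, since $L$ has bounded degree on each component.

First add multiples of $\Gamma$ vanishing on $\hat\Gamma$ to get $g_y=0$ at all these points, and $\beta=0$ where $\alpha=0$. These are $dm/2+O(1)$ linear conditions on a component of degree $m$, so they are independent. Then add multiples of $\Gamma^2$ to solve for $\gamma$ at the other points. Thus the solutions form an affine space of codimension $2|K^\circ\setminus\Gamma'|$ among the lifts of $\sigma$. Now apply Lemma 1. ∎

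### 4.2. The stable range

Let $\mathcal D\subset V$ be the closed set of forms divisible by the square of a form of degree at least 3. We use Proposition 1 with $V'=V\setminus\mathcal D$ and $r=3d$.

Call a contribution to a column *small* if its dual degrees are at least $9d-O(1)$. Call it *negligible* if, in addition, its dual weights are at least $11d$. Over a base of bounded dimension, bounds on degrees and weights may be checked on fibres, at a cost of $O(1)$.

**Proposition 4.** *The last column is negligible. Column $k\le3d$ is obtained from*
$$H^*_\pm\big(B(\mathbb P^2,k)\times\mathbb C^{N-4k}\big)\tag{5}$$
*by long exact sequences whose other terms are small. These terms are negligible, except for those attached to a smooth cubic in Steps 2 and 4 below.*

**Proof. Step 1: the last column.** For $f\in V'$, the one-dimensional part of $Z(f)$ has degree at most 2. So the stalk of $R$ lies in degrees at most 4, and it vanishes unless $Z(f)$ has $3d-O(1)$ or more isolated points. By (4), the last column has dual weights at least $12d-O(1)$ and dual degrees at least $9d-O(1)$.

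**Step 2: the set $\mathcal D$.** Over $f\in V'$, the non-admissible configurations contribute zero by (1). So we may replace $Z_k|_{V'}$ by the whole admissible part $Z_k^{\rm adm}$ of $Z_k$, at the cost of the term $H^*_\pm(Z_k^{\rm adm}|_{\mathcal D})$.

The form $f=0$ is negligible. Write any other $f\in\mathcal D$ as $g^2h$, with $h$ square-free and $\mu=\deg g\ge3$. Let $K$ have $k_1$ points on $g$ and $s$ other points. Stratify the fibre over $f$ by the singular points of the reduced curve that lie in $K$, and by the number of points on each component.

For a smooth connected curve $X$, the space $\Lambda^lH^*_c(X)$ lies in degrees at most $l+1$. Its weights are at most 2 if $X$ is rational. So the fibre has $H^*_\pm$ in degrees at most $k_1+\mu$.

Forms with $\mu\ge4$ have codimension at least $8d-O(1)$. As $k\le3d$ and $\mu\le d/2$, they are negligible. For $\mu=3$, formula (4) applied to $h$ gives codimension at least $6d+2s-O(1)$. Since $k_1\le3d/2$, the dual degrees are at least
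$$12d+3s-2k_1-O(1)\ge9d-O(1).$$
The dual weights are at least $12d-O(1)$ if $g$ is singular. If $g$ is smooth, they are at least
$$12d+4s-k_1-O(1).\tag{6}$$

**Step 3: a stratification of $B(\mathbb P^2,k)$.** For an effective divisor $\Gamma$ of degree $m\le150$, possibly empty, put
$$\phi_K(\Gamma)=|K\cap\Gamma|-(d/2-c)m+m^2.$$
Divisors maximising $\phi_K$ are reduced of degree at most 6. For two such reduced curves, Bézout's theorem gives
$$\phi_K(\mathrm{lcm}(\Gamma_1,\Gamma_2))+\phi_K(\gcd(\Gamma_1,\Gamma_2))\ge\phi_K(\Gamma_1)+\phi_K(\Gamma_2),\tag{7}$$
whether or not they are maximisers. So there is a largest maximiser $\Gamma(K)$. The pair $(K,\Gamma(K))$ satisfies the hypothesis of Lemma 6, and $K$ is admissible if and only if $K\cap\Gamma(K)$ is.

Divisors of a given degree form a projective space. Hence $(\max\phi_K,\deg\Gamma(K))$ is upper semicontinuous for the lexicographic order, and $\Gamma(K)$ varies continuously on each level set. On the open level set where $\Gamma(K)=\varnothing$, Lemma 6 identifies the contributions of $Z_k^{\rm adm}$ and of (5).

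Say that $K$ *fills* a reduced curve $\Gamma$ if $\phi_K(\Gamma')\le\phi_K(\Gamma)$ for all subcurves $\Gamma'\subset\Gamma$. Then $\Gamma\subset\Gamma(K)$ by (7), and each component of degree $m$ carries at least $dm/2-O(1)$ points of $K$.

Consider a level set with $\Gamma_1=\Gamma(K)\ne\varnothing$. Put $\Gamma_0=\Gamma_1$ for $Z_k^{\rm adm}$, and $\Gamma_0=\varnothing$ for (5). Using Lemma 6 in the first case, replace the fibre over $K$ by $W_{K\cap\Gamma_0}$, with degrees and weights lowered by $8|K\setminus\Gamma_0|$.

Now weaken the condition $\Gamma(K)=\Gamma_1$ to the condition that $K$ fills $\Gamma_1$. Keep $\deg\Gamma_1$ and $|K\cap\Gamma_1|$ fixed, and keep $K\cap\Gamma_0$ admissible. This adds to the space of pairs $(\Gamma_1,K)$ a closed subset on which $\Gamma_2=\Gamma(K)$ strictly contains $\Gamma_1$. Stratify that subset by level sets, weaken the condition $\Gamma(K)=\Gamma_2$ in the same way, and continue.

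The process stops after at most six steps. We are left with spaces of tuples
$$(\Gamma_1\subsetneq\dots\subsetneq\Gamma_l=\Gamma,\ K,\ f),$$
in which $K$ fills every curve of the chain and $f\in W_{K\cap\Gamma_0}$.

**Step 4: estimates.** Fix the chain, which varies in a family of bounded dimension. Fix also $K\cap\mathrm{Sing}\,\Gamma$ and the number of points on each component. The conditions on $K$ depend only on these data.

The $k'$ points outside $\Gamma$ give a factor $B(\mathbb P^2\setminus\Gamma,k')$. It raises dual degrees by at least $3k'$ and dual weights by at least $4k'$. So we may assume $K\subset\Gamma$. Then $k\ge dm/2-O(1)$, where $m=\deg\Gamma$. By (3), the shifted cohomology of the fibre over $K$ lies in degrees at most $2(N-4k)+O(1)$.

If $m\ge4$, the configurations form a family of dimension at most $k$. So the dual degrees are at least $5k-O(1)\ge10d-O(1)$, and the dual weights are at least $6k-O(1)\ge12d-O(1)$. This is negligible.

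If $m\le3$, fix also the class of $K\setminus\mathrm{Sing}\,\Gamma$ in $\mathrm{Pic}\,\Gamma$, and let $P$ be the resulting family of configurations. By Lemma 7 applied to $\Gamma_0$, it suffices to find $H^*_\pm(P)$. For $m\le2$ we have $\mathrm{Pic}^0\Gamma=0$, and $H^*_\pm(P)=0$ by (1).

For $m=3$, each component of the smooth locus of $\Gamma$ is a torsor under $G=\mathrm{Pic}^0\Gamma$. The ordered version of $P$, with the diagonals added, is a fibre $\tilde P$ of the sum map on a power of $G$. Diagonal translation is an equivariant isogeny from $G\times\tilde P$ onto that power. Therefore
$$H_c^*(G)\otimes H^*_\pm(P)\cong\bigotimes_i\Lambda^{k_i}H^*_c(G),\tag{8}$$
where the $k_i$ are the numbers of points on the components. So $H^*_\pm(P)$ lies in degrees at most $k+O(1)$, and the dual degrees are at least $6k-O(1)\ge9d-O(1)$. If $\Gamma$ is singular, then $G$ is $\mathbb C$ or $\mathbb C^*$ and the weights in (8) are bounded. The dual weights are then at least $8k-O(1)\ge12d-O(1)$. ∎

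**Proof of Theorem 3(1).** The groups (5) vanish for $k\ge4$. For $k\le3$ they give eight classes of distinct weights, as in Proposition 2. Together with (2), this proves the claim for $U$, and shows that $A$ has polynomial $1+t^7w^4$ in the range. Since $a^4=0$ by [CKY, Theorem 1], the summand generated by $1$ in Lemma 3(a) accounts for both terms. So no other summand starts in the range. ∎

### 4.3. Classes of odd weight

**Proof of Theorem 3(2).** We calculate the Euler characteristic of $H^*_c(U)$ in the Grothendieck ring of mixed Hodge structures, modulo dual weights at least $11d$. Put $q=\mathbb Q(-1)$ and $u=3d-9$.

Let $\mathcal E$ be the space of smooth plane cubics $E$. Over it, let $S_j=\mathrm{Sym}^jH^1(E)$, and let $T$ be the permutation local system on the 2-torsion points of $\mathrm{Pic}^0E$. With the sign $(-1)^k$ of the column, the $k$-point configurations on $E$ have class
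$$m_k=S_k-(1+q)S_{k-1}+qS_{k-2}.$$
By (8), those in one linear equivalence class have class $-S_{k-1}$. The points outside $E$ contribute the factor
$$\Phi=\sum_s(-1)^sq^{-4s}\Lambda^sH_c^*(\mathbb P^2\setminus E)=(1-q^{-2})(1-q^{-4}S_1+q^{-7}).$$

Three terms in the proof of Proposition 4 remain. We list them divided by $q^N\Phi$.

- *The term from Step 2.* It is $-q^{-3d-u}\sum_{2k\le3d}m_k$. Indeed, $f=E^2h$, where $h$ ranges over a space of dimension $N-3d-u$. For $s\le d/4$ the 2-jets of $h$ at the $s$ points are independent. Larger $s$ may be ignored by (6), and so may the non-reduced $h$, since they give codimension $8d-O(1)$.
- *The term of $Z_k^{\rm adm}$ from Step 4.* Here $2k\le3d$. Put $L=\mathcal O_E(d)(-2K)$ and $L'=\mathcal O_E(d-3)(-2K)$. By the proof of Lemma 7, the fibre over $K\subset E$ has class
$$q^{-3d-2k}(q^{h^0(L)}-1)+q^{-3d-u+h^0(L')}=q^{-4k+h^1(L)}+q^{-3d-2k}(q^{h^1(L')}-1).$$
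- *The term of (5) from Step 4.* It subtracts $q^{-4k}m_k$, with no restriction $2k\le3d$.

The last two terms cancel for $2k<u$. Adding up, we find
$$q^{-N}\chi_c(U)\equiv(1-q^{-2})(1-q^{-3})(1-q^{-4})+q^{-3d-u}\chi_c(\mathcal E,\Phi D),\qquad D=\sum_k v_km_k+D',$$
where
$$v_k=\begin{cases}-1,&2k\le u,\\-q^{u-2k},&u<2k\le3d,\\-q^{3d+u-4k},&2k>3d,\end{cases}\qquad D'=\begin{cases}-(q-1)S_{u/2-1}T,&u\text{ even},\\-q^{-9}(q-1)S_{3d/2-1}T,&u\text{ odd}.\end{cases}$$
The term $D'$ comes from the configurations for which $L'$, respectively $L$, is trivial.

The map from $\mathcal E$ to the moduli stack $\mathfrak M_{1,1}$ of elliptic curves has fibres $\mathrm{PGL}_3/E[3]$. So $\chi_c(\mathcal E,-)=\chi_c(\mathrm{PGL}_3)\chi_c(\mathfrak M_{1,1},-)$. By the Eichler–Shimura theorem [Z], the non-Tate parts of $H_c^*(\mathfrak M_{1,1},S_j)$ and $H_c^*(\mathfrak M_{1,1},S_j(T-1))$ lie in degree 1 and have Hodge types $(j+1,0)$ and $(0,j+1)$. Their holomorphic parts are the spaces of cusp forms of weight $j+2$ for $\mathrm{SL}_2(\mathbb Z)$ and $\Gamma_0(2)$. These are non-zero for large even $j$. Terms with different $j$ cannot cancel, even after Tate twists.

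The coefficient of $S_j$ in $\sum v_km_k$ is $v_j-(1+q)v_{j+1}+qv_{j+2}$. Put $\kappa=\lfloor u/2\rfloor$. The terms of $D$ involving $S_j$ that have the highest power of $q$ are as follows.

| | $j=\kappa-1$ | $j=\kappa$ |
|---|---|---|
| $u$ even | $-qS_j(T-1)$ | $-S_j$ |
| $u$ odd | $qS_j$ | $q^{-1}S_j$ |

The coefficients vanish for $j<\kappa-1$ and contain no positive powers of $q$ for $j>\kappa$. Since $S_1S_j=S_{j+1}+qS_{j-1}$, the summand $q^{-4}S_1$ in $\Phi$ affects these two coefficients only in order $q^{-3}$. So the table is also valid for $\Phi D$.

Choose the even one of $\kappa-1,\kappa$ as $j$. We obtain a non-zero term of odd dual weight
$$2(3d+u)-j+O(1)=21d/2+O(1)<11d.$$
Hence $H^*(U)$ has a non-zero graded piece of this weight. By (6) and Step 4, it comes from a column with $k\ge3d/2-O(1)$. Since $E_1^{k,j}$ has weights at most $j$, its degree is at most its weight minus $k$, that is, at most $9d+O(1)$. By (2) and the Gysin sequence, $H^*(\mathcal M)$ has a piece of odd weight in the same or a lower degree. ∎
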